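\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eqr}[1]{(\ref{#1})}

\title{Sharp comparison for the growth of eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi showed that $L^2$ eigentensors of a drift Laplacian grow at most polynomially on average, on a class of weighted manifolds that contains the shrinkers for Ricci flow and mean curvature flow. Their bound is asymptotic and concerns mean squares on level sets.

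We prove an exact comparison theorem on the same spaces. The ratio of an eigentensor to one explicit model function is monotone, both in the maximum norm and in every $L^p$ average on level sets. The frequency is at most that of the model. This bound is the best possible at every radius beyond the last zero of the model, and equality is rigid. The $L^2$ assumption is replaced by a sharp $L^1$ condition. For eigenvalues below one, the extremal spaces are not Euclidean, and the optimal second order term differs from the one originally stated.

We also remove the loss of exponent for the Poisson equation, and bound sums of eigentensors with a constant independent of the number of terms.
\end{abstract}

\maketitle

\section{Introduction}

The radial $L^2$ eigenfunctions of the Ornstein--Uhlenbeck operator on $\RR^n$ are Laguerre polynomials in $|x|^2/4$. They oscillate in a ball and, after their last zero, increase like a power of $|x|$. We will see that from that zero onward they are extremal: no $L^2$ eigentensor with the same eigenvalue, on any shrinker, grows faster between any two radii.

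The power itself was found by Colding and Minicozzi, \cite{CM1}. Their estimate needs no curvature bound, and it is relative, in that it compares a tensor on one scale with the same tensor on a smaller scale. Both features are used in their proof of the rigidity of cylinders in Ricci flow, \cite{CM2}. The estimate controls an average, at sufficiently large radii, up to a small error.

The comparison proved here keeps both features, has no error term, and holds pointwise. Passing from averages to pointwise bounds normally takes a mean value inequality, and so some control of the local geometry. We assume no such control. Instead, the pointwise bound is proved first and the bounds on averages are deduced from it.

\subsection{Results}

The setting is that of \cite{CM1}. Let $(M^n,g)$ be connected, non-compact and without boundary. Throughout, $f,S\geq 0$ are functions, $f$ is proper and $C^2$, and
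\begin{align} \label{e:structure}
 \Delta f+S=\frac n2\, ,\qquad |\nabla f|^2+S=f\, .
\end{align}
By elliptic regularity, $f$ is smooth. Put $b=2\sqrt f$, so $|\nabla b|\leq 1$, and let $\cL=\Delta-\nabla_{\nabla f}$. The spaces $L^q$ are taken with the weight $\e^{-f}$. Complete gradient shrinking Ricci solitons are examples, with $S$ the scalar curvature, \cite{Cn}, \cite{CaZ}. So are properly immersed shrinkers for mean curvature flow (MCF), with $f=|x|^2/4$ and $S=|\mathbf H|^2$.

Fix $\lambda>0$. We consider $C^2$ tensors $u$, or sections of any vector bundle with a metric connection, with
\begin{align} \label{e:sub}
 \langle \cL u,u\rangle\geq-\lambda\,|u|^2\, .
\end{align}
At a regular value $r$ of $b$, let $\nn=\nabla b/|\nabla b|$ and set
\begin{align}
 I_p(r)=r^{1-n}\int_{b=r}|u|^p\,|\nabla b|\, ,\qquad
 D(r)=\frac{r^{2-n}}2\int_{b=r}\partial_{\nn}|u|^2\, .
\end{align}
Write $I=I_2$. The frequency of \cite{CM1} is $U=D/I$.

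The main theorem of \cite{CM1} assumes \eqr{e:sub}, that $u,\cL u\in L^2$, and that $u$ is not compactly supported. It gives, for $r>R(n,\lambda,\epsilon)$,
\begin{align} \label{e:CM}
 U(r)\leq 2\lambda\left(1+\frac{\mu+\epsilon}{r^2}\right) ,
\end{align}
together with the bound on $I(r_2)/I(r_1)$ that comes from integrating this. In the September 2021 preprint it is stated with $\mu=4\lambda+2n-4$. The last step of the proof there also needs $\mu\geq 2n$, so the argument yields \eqr{e:CM} with
\begin{align} \label{e:mu}
 \mu=\max\{2n,\,4\lambda+2n-4\}\, .
\end{align}

To define the model, let $\Psi$ be Tricomi's solution of
\begin{align} \label{e:kummer}
 t\,\Psi''+\left(\frac n2-t\right)\Psi'+\lambda\,\Psi=0\, ,\qquad \lim_{t\to\infty}t^{-\lambda}\,\Psi(t)=1\, .
\end{align}
When $\lambda$ is an integer, this is a monic Laguerre polynomial. Set
\begin{align}
 \Phi(t)=\begin{cases}\left(t-\frac n2\right)^{\lambda}&\text{if }\lambda\leq 1\, ,\\ \Psi(t)&\text{if }\lambda\geq 1\, ,\end{cases}
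 \qquad h(r)=\Phi\left(\frac{r^2}4\right) ,\qquad U_\lambda(r)=\frac{r\,h'(r)}{h(r)}\, .
\end{align}
The two cases agree at $\lambda=1$. Let $r_\lambda$ be the largest zero of $h$. If $\lambda\leq 1$, then $r_\lambda=\sqrt{2n}$ and $U_\lambda=2\lambda r^2/(r^2-2n)$. If $\lambda>1$, we will see that
\[
 \sqrt{2n}<r_\lambda<\sqrt{4\lambda}+\sqrt{4\lambda+2n-4}\, .
\]

In place of $u,\cL u\in L^2$, we ask only that
\begin{align} \label{e:growth}
 \liminf_{T\to\infty}\int_{T<f<2T}|u|\,f^{\lambda}\,\e^{-f}=0\, .
\end{align}
This holds whenever $u\in L^q$ for some $q>1$.

\begin{Thm} \label{t:main}
Suppose that $u$ satisfies \eqr{e:sub} and \eqr{e:growth}.
\begin{enumerate}
\item If $r_2>r_1>r_\lambda$, then
\[
 \max_{b=r_2}|u|\leq\frac{h(r_2)}{h(r_1)}\,\max_{b=r_1}|u|\, .
\]
\item If $r_2>r_1>r_\lambda$ are regular values and $1\leq p<\infty$, then
\[
 I_p(r_2)\leq\left(\frac{h(r_2)}{h(r_1)}\right)^p I_p(r_1)\, .
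\]
\item If $r>r_\lambda$ is a regular value and $I(r)>0$, then
\[
 U(r)\leq U_\lambda(r)\, .
\]
If equality holds at one such $r$, then $\lambda\geq1$ and $u/h(b)$ is parallel on $\{b>r\}$. If also $\lambda>1$, then $S=0$ on the non-empty open set $\{b>r,\ u\neq0\}$.
\end{enumerate}
\end{Thm}

With $\mu$ as in \eqr{e:mu}, we have $U_\lambda=2\lambda\,(1+\mu\,r^{-2}+O(r^{-4}))$, so (3) contains \eqr{e:CM}. By (1), if $I$ vanishes at a regular value $r>r_\lambda$, then $u=0$ on $\{b\geq r\}$. The bound on $I$ and the inequality $D\leq U_\lambda I$ pass to critical values, since $I$ and $D$ extend continuously, \cite{CM1}.

The next theorem shows that the model, the radius $r_\lambda$, and the condition \eqr{e:growth} are all sharp.

\begin{Thm} \label{t:sharp}
\mbox{}
\begin{enumerate}
\item If $\lambda\geq1$ and $r_1>r_\lambda$, then there is a smooth function $u$ on $\RR^n$ that satisfies \eqr{e:sub} and equals $h(b)$ on $\{b\geq r_1\}$.
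\item If $\lambda<1$, $n\geq2$ and $\kappa>0$ is small, then there is a complete $(M^n,g,f)$ satisfying \eqr{e:structure} and a function $u\in L^2$ with $\cL u=-\lambda u$ so that, on $\{b\geq\sqrt{2n}\}$,
\[
 |u|=\left(b^2-2n+4\kappa(1-\lambda)\right)^\lambda\, ,\qquad U(r)=\frac{2\lambda\,r^2}{r^2-2n+4\kappa(1-\lambda)}\, .
\]
\item For each $\lambda>0$, there is a solution $u\in L^1$ of $\cL u=-\lambda u$ on $\RR^n$ that is not polynomially bounded and for which the integral in \eqr{e:growth} has a finite limit.
\end{enumerate}
\end{Thm}

Thus, for $n\geq 2$, every $\lambda>0$ and every $r>r_\lambda$, the supremum of $U(r)$ over all admissible $M$ and $u$ is exactly $U_\lambda(r)$. This tends to infinity as $r\downarrow r_\lambda$. Part (2) also shows that \eqr{e:CM} fails with $\mu=4\lambda+2n-4$ when $\lambda<1$ and $n\geq2$. These examples are not claimed to be shrinkers, and they do not affect the leading term $2\lambda$. The smaller constant is correct asymptotically if $S=o(f)$ (Proposition \ref{p:kappa}). It is also correct for the growth of $I$ between radii that are not very close (Proposition \ref{p:small}).

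On shrinkers, we get a characterization of Euclidean space. We also get a pointwise form of the gradient bound that is used to propagate almost splitting in \cite{CM2}.

\begin{Cor} \label{c:shrinker}
Let $M$ be a Ricci or MCF shrinker as above. If $\lambda>1$ and equality holds in Theorem \ref{t:main}(3) at one radius, then $M$ is the Gaussian soliton or an $n$-plane, respectively.

On a Ricci shrinker, let $v\in L^2$ be a function with $\cL v=-(\frac12+\lambda)v$ and $0<\lambda\leq1$. If $r>\sqrt{2n}$, then on $\{b\geq r\}$
\[
 |\nabla v|\leq\left(\frac{b^2-2n}{r^2-2n}\right)^\lambda\max_{b=r}|\nabla v|\, .
\]
\end{Cor}

We turn next to the inhomogeneous inequality
\begin{align} \label{e:poisson}
 \langle\cL u,u\rangle\geq-\lambda\,|u|^2-\psi\, ,\qquad\psi\geq0\, .
\end{align}
For this, \cite{CM1} bounds the growth of $I$ by the power $4\lambda+\delta$, for any small $\delta>0$, provided that $\int b^{2-n}\psi<\infty$. We remove $\delta$ and allow $\psi$ to be larger by a factor $b^{4\lambda+2}$.

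\begin{Thm} \label{t:poisson}
If $u\in L^2$ satisfies \eqr{e:poisson} and $r_2>r_1\geq2\sqrt{n+8\lambda}$ are regular values, then
\[
 \frac{I(r_2)}{h^2(r_2)}\leq\frac{I(r_1)}{h^2(r_1)}+8\int_{b>r_1}\frac{\psi}{b^n\,h^2(b)}\, .
\]
\end{Thm}

A sum of eigentensors need not satisfy \eqr{e:sub}, and estimating the terms separately loses a factor equal to their number. The last theorem avoids this loss.

\begin{Thm} \label{t:sums}
There are $C$ and $R$, depending only on $n$ and $\lambda$, with the following property. If $u$ is a finite sum of $L^2$ eigentensors with eigenvalues at most $\lambda$, then $I(r)\leq C\,r^{4\lambda}\,\|u\|_{L^2}^2$ at all regular values $r\geq R$.
\end{Thm}

Earlier work on these questions follows two lines. One uses frequency functions, as in Bernstein's work on conical ends, \cite{Be}, and in \cite{CM4}, \cite{CM1}, \cite{CM2}. The quantities $I$ and $D$, with the weight $|\nabla b|$, are taken from \cite{CM1}. On $\RR^n$, the sharp gap between polynomial and Gaussian growth, which underlies \eqr{e:growth}, is in \cite{CM4}.

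The other line gives pointwise bounds on particular classes of spaces. For MCF shrinkers, \cite{CM3} bounds eigenfunctions in terms of their $L^2$ norm and the entropy. Stolarski treats asymptotically conical Ricci shrinkers, with a small loss in the exponent, \cite{St}. For K\"ahler--Ricci shrinkers, see Chen--Hallgren--Lavoyer, \cite{CHL}, and Li--Zhang, \cite{LZ}. He proves Agmon estimates for weighted harmonic forms, \cite{He}.

Our method is classical in outline: compare with a positive supersolution, then divide by it; cf.\ \cite{A}. Polynomial barriers were used for MCF by Ecker--Huisken, \cite{EH}. Maximum principles on shrinkers appear in Chodosh--Schulze, \cite{CS}, and Li--Yan--Zhang, \cite{LYZ}. In \cite[Appendix A]{CM5}, an eigenfunction on a conical or cylindrical end is compared with powers of $|x|$ by integrating against a positive part. The point here is that one barrier works on every space satisfying \eqr{e:structure}, and that it is extremal. The reason is that $S$ enters $\cL\,\Phi(f)$ only through the term $-S\,\Phi''$, and $0\leq S\leq f$. The worst case is $S=0$ when $\Phi$ is convex and $S=f$ when $\Phi$ is concave. The change between the two occurs at $\lambda=1$.

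\section{The model function and the level sets of $b$}

Write $a=n/2$. By \eqr{e:structure}, $\cL f=a-f$. Hence, for any smooth $\phi$,
\begin{align} \label{e:chain}
 (\cL+\lambda)\,\phi(f)=(f-S)\,\phi''+(a-f)\,\phi'+\lambda\,\phi\, .
\end{align}

\subsection{The model}

In the notation of \cite[Chapter 13]{DLMF}, $\Psi(t)$ is $U(-\lambda,a,t)$. By formulas 13.3.22 and 13.7.3 there, as $t\to\infty$,
\[
 \Psi(t)=t^\lambda\left(1-\lambda(\lambda+a-1)\,t^{-1}+O(t^{-2})\right) ,
\]
and this expansion can be differentiated term by term. In particular,
\begin{align} \label{e:expand}
 \frac{t\,\Psi'}{\Psi}=\lambda\left(1+\frac{\lambda+a-1}{t}+O(t^{-2})\right) .
\end{align}
Taking $t=r^2/4$ gives the expansion of $U_\lambda$ stated above for $\lambda\geq1$.

\begin{Lem} \label{l:model}
If $\lambda>1$, then $\Psi$ has a largest zero $t_\lambda$, with
\[
 a<t_\lambda<\left(\sqrt\lambda+\sqrt{\lambda+a-1}\right)^2\, ,
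\]
and $\Psi',\Psi''>0$ on $[t_\lambda,\infty)$. For every $\lambda>0$, if $r^2\geq4n+16\lambda$, then $r>r_\lambda$ and $U_\lambda(r)\leq4\lambda$.
\end{Lem}

\begin{proof}
For $\lambda\leq1$, the last claim follows from the explicit formula for $U_\lambda$. Let $\lambda>1$. Equation \eqr{e:kummer} and its derivative can be written
\[
 (t^a\e^{-t}\Psi')'=-\lambda\,t^{a-1}\e^{-t}\Psi\, ,\qquad (t^{a+1}\e^{-t}\Psi'')'=-(\lambda-1)\,t^a\e^{-t}\Psi'\, .
\]
Suppose that $\Psi>0$ on $(\tau,\infty)$, where $\tau>0$. Integrating the first equation from infinity gives $\Psi'>0$ on $[\tau,\infty)$. The second then gives $\Psi''>0$ there. At $\tau$ we get $(\tau-a)\Psi'=\tau\Psi''+\lambda\Psi>0$, so $\tau>a$. Thus $\Psi$ cannot be positive on all of $(a,\infty)$. It therefore has a largest zero $t_\lambda>a$, and we may take $\tau=t_\lambda$.

Given $k>\lambda$, set $\tau_k=k(k+a-1)/(k-\lambda)$ and $W=t^{a+k-1}\e^{-t}(k\Psi-t\Psi')$. Then
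\[
 W'=(k-\lambda)\,(\tau_k-t)\,t^{a+k-2}\,\e^{-t}\,\Psi\, .
\]
Since $W\to0$ at infinity, $W>0$ for $t\geq\max\{\tau_k,t_\lambda\}$. But $W(t_\lambda)<0$. Hence $t_\lambda<\tau_k$, and $t\Psi'<k\Psi$ for $t\geq\tau_k$. The choice $k=\lambda+\sqrt{\lambda(\lambda+a-1)}$ gives the upper bound on $t_\lambda$. The choice $k=2\lambda$, where $\tau_k=4\lambda+n-2$, gives the last claim.
\end{proof}

Let $r_1>\sqrt{2n}$ and $t_1=r_1^2/4$. Call $B=\phi(f)$ a \emph{barrier on $\{b\geq r_1\}$} if
\begin{itemize}
\item $\phi$ is smooth, positive and increasing on $[t_1,\infty)$;
\item $t^{-\lambda}\phi\to1$ and $\phi'=O(t^{\lambda-1})$ as $t\to\infty$;
\item $(\cL+\lambda)B\leq0$ on $\{b\geq r_1\}$.
\end{itemize}
By \eqr{e:chain}, on $\{b>r_\lambda\}$ we have
\begin{align} \label{e:super}
 (\cL+\lambda)\,\Phi(f)=\begin{cases}|\nabla f|^2\,\Phi''(f)&\text{if }\lambda\leq1\, ,\\ -S\,\Phi''(f)&\text{if }\lambda\geq1\, .\end{cases}
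\end{align}
Here $\Phi''$ has the sign of $\lambda-1$. It follows that $h(b)=\Phi(f)$ is a barrier on $\{b\geq r_1\}$ for every $r_1>r_\lambda$.

\subsection{Integration by parts at infinity}

Two identities follow directly from \eqr{e:structure}:
\begin{align}
 \dv(\e^{-sf}\nabla f)&=\left(a-sf-(1-s)S\right)\e^{-sf}\, ,\label{e:div1}\\
 \dv(b^{1-n}\nabla b)&=-2\left(1-2n\,b^{-2}\right)S\,b^{-n}\, .\label{e:div2}
\end{align}
The second is from \cite{CM1}. The first gives the following known fact; cf.\ \cite{CaZ}, \cite{CxZ}.

\begin{Lem} \label{l:volume}
For every $s>0$, $\int\e^{-sf}<\infty$. Consequently, \eqr{e:growth} holds if $u\in L^q$ for some $q>1$.
\end{Lem}

\begin{proof}
Let $T>a+1$ be a regular value of $f$ and let $0<s\leq1$. The divergence theorem and \eqr{e:div1} give $\int_{f<T}(a-sf)\,\e^{-sf}\geq0$. When $s=1$, this bounds $\int_{a+1<f<T}\e^{-f}$ by $a\int_{f<a}\e^{-f}$, so $\int\e^{-f}<\infty$. It also says that $s^a\int_{f<T}\e^{-sf}$ is non-decreasing in $s\in(0,1]$. Let $T\to\infty$ to get the first claim. The second follows from H\"older's inequality, which gives $|u|f^\lambda\in L^1$.
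\end{proof}

Fix a smooth non-increasing $\eta$ that is one on $(-\infty,1]$ and zero on $[2,\infty)$. For $T\geq1$, the functions $\eta_T=\eta(f/T)$ have compact support and increase to one as $T\to\infty$. Since $|\nabla f|^2\leq f$ and $\cL f=a-f$,
\begin{align} \label{e:cutoff}
 |\langle\nabla f,\nabla\eta_T\rangle|+|\cL\,\eta_T|\leq C(n)\,\mathbf 1_{\{T<f<2T\}}\, .
\end{align}

For the next lemma, let $r_1>\sqrt{2n}$ be a regular value and let $B=\phi(f)$, where $\phi$ is smooth and positive on $[t_1,\infty)$ and $\phi'/\phi$ is bounded. The operator
\[
 \cL_B\,w=\cL w+2\,\langle\nabla\log B,\nabla w\rangle
\]
is symmetric for the measure $\nu$ with density $B^2\e^{-f}$. Given $w$, set
\[
 A(r)=r^{1-n}\int_{b=r}w\,|\nabla b|\, ,\qquad G(r)=\int_{r_1}^r\frac{s^{1-n}\,\e^{s^2/4}}{\phi^2(s^2/4)}\,ds\, .
\]

\begin{Lem} \label{l:flux}
Suppose that $w\geq0$ is $C^2$ on $\{b\geq r_1\}$, and that $w$ and the negative part of $\cL_Bw$ are $\nu$-integrable there. Then so is $\cL_Bw$, and at each regular value $r\geq r_1$
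\begin{align}
 \int_{b=r}(\partial_\nn w)\,B^2\e^{-f}&=-\int_{b>r}\cL_Bw\,d\nu\, ,\label{e:flux}\\
 A(r)-A(r_1)&=-\int_{b>r_1}G(\min\{b,r\})\,\cL_Bw\,d\nu\label{e:mono}\\
 &\qquad-2\int_{r_1<b<r}\left(1-2n\,b^{-2}\right)S\,b^{-n}\,w\, .\notag
\end{align}
If $r_1^2\geq4n+32\lambda$ and $t\phi'\leq2\lambda\phi$ on $[t_1,\infty)$, then on $\{b\geq r_1\}$
\begin{align} \label{e:G}
 G(b)\,B^2\,\e^{-f}\leq4\,b^{-n}\, .
\end{align}
\end{Lem}

\begin{proof}
For large $T$, Green's formula gives
\[
 \int_{b>r}\eta_T\,\cL_Bw\,d\nu=\int_{b>r}w\,\cL_B\eta_T\,d\nu-\int_{b=r}(\partial_\nn w)\,B^2\e^{-f}\, .
\]
By \eqr{e:cutoff}, $\cL_B\eta_T$ is uniformly bounded and vanishes on $\{f\leq T\}$. So the first term on the right tends to zero. On the left, use dominated convergence for the negative part of $\cL_Bw$ and monotone convergence for the positive part. This gives integrability and \eqr{e:flux}.

Next, $A(r)-A(r_1)$ is the integral of $\dv(w\,b^{1-n}\nabla b)$ over $\{r_1<b<r\}$. The term $w\dv(b^{1-n}\nabla b)$ is given by \eqr{e:div2}. Since $b^{1-n}\nabla b=B^2\e^{-f}\,\nabla G(b)$, the other term is
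\[
 \int_{r_1<b<r}\langle\nabla w,\nabla G(b)\rangle\,d\nu=G(r)\int_{b=r}(\partial_\nn w)\,B^2\e^{-f}-\int_{r_1<b<r}G(b)\,\cL_Bw\,d\nu\, .
\]
Substituting \eqr{e:flux} gives \eqr{e:mono}.

Finally, let $k(s)=G'(s)/s$. The extra assumptions give $sk'/k\geq s^2/2-n-8\lambda\geq s^2/4$. Thus $G'\leq4k'$, and so $G\leq4k$. This is \eqr{e:G}.
\end{proof}

\section{The pointwise bound}

In this section we prove a maximum principle outside a compact set. We test against a barrier minus a constant. This is a strict supersolution, and no integrability of the derivatives of $u$ is needed.

\begin{Pro} \label{p:max}
Let $B=\phi(f)$ be a barrier on $\{b\geq r_1\}$. If $u$ satisfies \eqr{e:sub} there and \eqr{e:growth} holds, then
\[
 \sup_{b\geq r_1}\frac{|u|}B=\max_{b=r_1}\frac{|u|}B\, .
\]
\end{Pro}

\begin{proof}
Where $u\neq0$, the Kato inequality gives
\[
 |u|\,\cL|u|=\langle\cL u,u\rangle+|\nabla u|^2-|\nabla|u||^2\geq-\lambda\,|u|^2\, .
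\]
Fix $\Lambda>\max_{b=r_1}|u|/B$. On $\{b\geq r_1\}$, set $y=|u|-\Lambda B$ and $z=\max\{y,0\}$. We must show that $z=0$. The function $y$ is negative near $\{b=r_1\}$ and near the zeros of $u$. Away from those zeros, $\cL y\geq-\lambda y$.

Choose smooth convex functions $\chi_j$ that vanish on $(-\infty,0]$, have $0\leq\chi_j'\leq1$, and converge uniformly to $\max\{\cdot,0\}$. Then $\chi_j(y)$ is $C^2$, vanishes near $\{b=r_1\}$, and satisfies
\[
 \cL\,\chi_j(y)\geq-\lambda\,\chi_j'(y)\,y\geq-\lambda\,z\, .
\]
Multiply by $\zeta\,\e^{-f}$, where $\zeta=(B-\phi(t_1))\,\eta_T\geq0$. Integrating by parts twice and letting $j\to\infty$ gives
\[
 \int_{b>r_1}z\,(\cL\zeta+\lambda\zeta)\,\e^{-f}\geq0\, .
\]
On the other hand, $(\cL+\lambda)(B-\phi(t_1))\leq-\lambda\,\phi(t_1)$. Together with \eqr{e:cutoff} and the growth of $\phi$ and $\phi'$, this gives
\[
 \cL\zeta+\lambda\zeta\leq-\lambda\,\phi(t_1)\,\eta_T+C\,f^\lambda\,\mathbf 1_{\{T<f<2T\}}\, ,
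\]
with $C$ independent of $T$. Since $z\leq|u|$, we conclude that
\[
 \lambda\,\phi(t_1)\int_{t_1<f<T}z\,\e^{-f}\leq C\int_{T<f<2T}|u|\,f^\lambda\,\e^{-f}\, .
\]
By \eqr{e:growth}, the right side tends to zero along a sequence $T\to\infty$. Hence $z=0$.
\end{proof}

\section{Growth estimates}

Dividing $u$ by a barrier removes the zeroth order term. Namely, let $B>0$ and $v=u/B$. Expanding $\cL(Bv)$ gives
\begin{align} \label{e:Q}
 \frac{B^2}2\,\cL_B|v|^2=Q:=B^2\,|\nabla v|^2+\langle\cL u+\lambda u,u\rangle-\frac{(\cL+\lambda)B}{B}\,|u|^2\, .
\end{align}
If $B$ is a barrier and \eqr{e:sub} holds, then each of the three terms in $Q$ is nonnegative. The next proposition shows that the integral of $Q$ is exactly the deficit in the frequency bound.

\begin{Pro} \label{p:compare}
Let $B$ and $u$ be as in Proposition \ref{p:max}, and write $\beta(r)=\phi(r^2/4)$. For $1\leq p<\infty$, the ratio $I_p/\beta^p$ is non-increasing on the regular values $r\geq r_1$. At each of these,
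\begin{align} \label{e:deficit}
 \frac{r\,\beta'(r)}{\beta(r)}\,I(r)-D(r)=r^{2-n}\,\e^{r^2/4}\int_{b>r}Q\,\e^{-f}\geq0\, .
\end{align}
\end{Pro}

\begin{proof}
A barrier remains a barrier when $r_1$ is increased. So we may assume that $r_1$ is regular, and it suffices to compare $r_1$ with a larger regular value $r$.

By Proposition \ref{p:max}, $v$ is bounded. By Lemma \ref{l:volume}, $\nu$ is finite. Given $\epsilon>0$, let $q=(|v|^2+\epsilon)^{1/2}$. Since $|\nabla q|\leq|\nabla v|$, \eqr{e:Q} gives
\[
 q\,\cL_B\,q=\frac12\,\cL_B|v|^2-|\nabla q|^2\geq0\, .
\]
Hence $w=q^p$ is bounded and has $\cL_Bw\geq0$. Lemma \ref{l:flux} applies, and \eqr{e:mono} gives $A(r)\leq A(r_1)$. As $\epsilon\to0$, $A$ converges to $I_p/\beta^p$. This proves the first claim.

On $\{b=r\}$, we have
\[
 \partial_\nn|u|^2=B^2\,\partial_\nn|v|^2+2\,\frac{\beta'}\beta\,|u|^2\,|\nabla b|\, .
\]
Integrate this, multiply by $r^{2-n}/2$, and use \eqr{e:flux} with $w=|v|^2$ to get \eqr{e:deficit}.
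\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The three inequalities follow from Propositions \ref{p:max} and \ref{p:compare} with $B=h(b)$.

Suppose that $I(r)>0$ and $U(r)=U_\lambda(r)$. By \eqr{e:deficit}, each term of $Q$ vanishes on $\{b>r\}$. Thus $v$ is parallel there, and $(\cL+\lambda)B=0$ on $\Omega=\{b>r,\ u\neq0\}$. Since $r$ is regular and $I(r)>0$, the set $\Omega$ contains points where $\nabla f\neq0$. By \eqr{e:super}, this is impossible for $\lambda<1$. For $\lambda>1$, \eqr{e:super} and Lemma \ref{l:model} give $S=0$ on $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:shrinker}]
In the case of equality, $S$ vanishes on an open set. On a Ricci shrinker, $\cL S=S-2|\Ric|^2$. The strong maximum principle gives $S\equiv0$, and then $\Ric\equiv0$. Thus $\Hess f=g/2$, and a complete manifold with such a function is Euclidean, \cite{T}. An MCF shrinker is real analytic, so $\mathbf H\equiv0$ and hence $x^\perp\equiv0$. Again $\Hess f=g/2$, so $M$ is flat. By the Gauss equation, a flat minimal submanifold of Euclidean space is totally geodesic.

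For the second claim, recall from \cite{CM1} that $v,\cL v\in L^2$ implies $\nabla v\in L^2$. The drift Bochner formula gives $\cL\nabla v=-\lambda\nabla v$. Now apply Theorem \ref{t:main}(1) to $\nabla v$.
\end{proof}

When $\lambda<1$, a lower bound on $|\nabla f|$ gives a better barrier.

\begin{Pro} \label{p:kappa}
Let $\lambda<1$, $0\leq\kappa\leq1$ and $c=a-\kappa(1-\lambda)$. Suppose that $|\nabla f|^2\geq\kappa\,(f-c)$ on $\{b\geq r_1\}$, where $r_1>\sqrt{2n}$. Then, for radii at least $r_1$, the inequalities of Theorem \ref{t:main} hold with $(r^2-4c)^\lambda$ in place of $h$. In particular,
\[
 U(r)\leq\frac{2\lambda\,r^2}{r^2-2n+4\kappa(1-\lambda)}\, .
\]
\end{Pro}

\begin{proof}
By \eqr{e:chain},
\[
 (\cL+\lambda)(f-c)^\lambda=\lambda(1-\lambda)\,(f-c)^{\lambda-2}\left(\kappa\,(f-c)-|\nabla f|^2\right)\leq0\, .
\]
So Propositions \ref{p:max} and \ref{p:compare} apply with $B=(f-c)^\lambda$.
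\end{proof}

If $S=o(f)$, then any $\kappa<1$ is allowed for large $r_1$. This gives \eqr{e:CM} with $\mu=4\lambda+2n-4$, beyond a radius that now depends on $M$.

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) On $\RR^n$ we have $S=0$, so $\cL\,h(b)=-\lambda\,h(b)$. Fix $0<\epsilon<h(r_1)$. Choose a smooth convex $\chi$ that is constant on $(-\infty,\epsilon/4]$ and has $\chi(s)=s$ for $s\geq\epsilon$. Then $\chi>0$, and $\chi(s)\geq s\geq s\chi'(s)$ for $s\geq0$. Let $u=\chi(h(b))$ on $\{b>r_\lambda\}$, and extend it smoothly by the constant $\chi(0)$. On $\{b>r_\lambda\}$,
\[
 \cL u\geq-\lambda\,h\,\chi'(h)\geq-\lambda\,u\, .
\]
So \eqr{e:sub} holds everywhere. Since $h$ is increasing, $u=h(b)$ on $\{b\geq r_1\}$.

(2) We choose the eigenfunction first and build the space around it. Let $m=1/\lambda>1$. Fix a smooth even function $F$ on $\RR$ with $F''>0$ and $F=|x|^m$ for $|x|\geq1$. Define
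\[
 \alpha=\frac{2+\lambda\,x\,F'-F}{F''}\, ,\qquad\omega(x)=\exp\left(-\int_0^x\frac{\lambda\,s}{\alpha(s)}\,ds\right) .
\]
The numerator of $\alpha$ is at least one on $[-1,1]$ and equals two elsewhere, so $\alpha>0$. Given $\kappa\in(0,1)$, set
\[
 \epsilon=\frac{\kappa(1-\lambda)}2\, ,\qquad c=a-2\epsilon>0\, ,\qquad f=c+\epsilon\,F\, .
\]
On $M=\RR\times\mathbf S^{n-1}$, take the metric
\[
 g=\alpha^{-1}dx^2+\rho^2(x)\,g_{\mathbf S^{n-1}}\, ,\qquad\text{where }\rho^{n-1}=\alpha^{-1/2}\,\omega\,\e^{f}\, .
\]
The weighted volume density is $\omega/\alpha$. So, on functions of $x$,
\[
 \cL\phi=\alpha\,\omega^{-1}(\omega\,\phi')'=\alpha\,\phi''-\lambda\,x\,\phi'\, .
\]
Therefore $\cL x=-\lambda x$ and $\cL f=\epsilon\,(2-F)=a-f$. Setting $S=f-|\nabla f|^2$ gives \eqr{e:structure}.

It remains to check that $S\geq0$. For $|x|\geq1$,
\[
 |\nabla f|^2=\epsilon^2\alpha\,(F')^2=\frac{2\epsilon^2}{1-\lambda}\,|x|^m=\kappa\,(f-c)\leq f\, .
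\]
On $[-1,1]$, we have $f\to a$ and $|\nabla f|^2\to0$ uniformly as $\kappa\to0$, since $\alpha$ and $F$ do not depend on $\kappa$. Thus $f\geq S\geq0$ for small $\kappa$. The metric is complete because $b$ is proper and $|\nabla b|\leq1$.

On $\{f\geq a\}$, we have $|x|\geq1$ and $|x|=\epsilon^{-\lambda}(f-c)^\lambda$. So $u=(4\epsilon)^\lambda x$ has the stated modulus and frequency. It is in $L^2$ by Lemma \ref{l:volume}. Note that it gives equality in the frequency bound of Proposition \ref{p:kappa}.

(3) On $\RR^n$, use Kummer's function to set
\[
 u=\begin{cases}{}_1F_1(-\lambda;a;f)&\text{if $\lambda$ is not an integer,}\\ x_1\;{}_1F_1(\tfrac12-\lambda;a+1;f)&\text{if $\lambda$ is an integer.}\end{cases}
\]
Kummer's equation gives $\cL u=-\lambda u$. By \cite[13.7.1]{DLMF}, ${}_1F_1(\gamma;\delta;t)$ is asymptotic to a non-zero multiple of $\e^t\,t^{\gamma-\delta}$ when $\delta>0$ and $\gamma\notin\{0,-1,\dots\}$. So the average of $|u|$ on the sphere $\{f=t\}$ is asymptotic to a positive multiple of $\e^t\,t^{-\lambda-a}$. The radial volume element is a multiple of $t^{a-1}dt$. Hence $u\in L^1$, and the integral in \eqr{e:growth} converges to a multiple of $\int_T^{2T}dt/t=\log2$.
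\end{proof}

\section{Poisson equation}

Lemma \ref{l:flux} allows $\cL_Bw$ to be negative, so it also covers the inhomogeneous case.

\begin{proof}[Proof of Theorem \ref{t:poisson}]
We may assume that the right side is finite. Then $\psi\,\e^{-f}$ is integrable on $\{b>r_1\}$. Let $B=h(b)$ and $w=|u|^2/B^2$. Since $u\in L^2$, $w$ is $\nu$-integrable. By \eqr{e:Q}, $B^2\cL_Bw\geq-2\psi$. So Lemma \ref{l:flux} applies, and \eqr{e:G} holds by Lemma \ref{l:model}. We get
\[
 A(r_2)-A(r_1)\leq2\int_{b>r_1}G(b)\,\psi\,\e^{-f}\leq8\int_{b>r_1}\frac{\psi}{b^n\,B^2}\, .
\]
Since $A=I/h^2$, this is the claim.
\end{proof}

For $\lambda<1$, the Euclidean solution $\Psi(f)$ need not be a barrier. However, the error is a small multiple of $S$, and the last term in \eqr{e:mono} absorbs most of it. The idea of balancing two terms involving $S$ is from \cite{CM1}.

\begin{Pro} \label{p:small}
Given $\lambda<1$, there are $C$ and $R$, depending only on $n$ and $\lambda$, with the following property. If $u$ satisfies \eqr{e:sub} and \eqr{e:growth}, and $r_2>r_1\geq R$ are regular values, then
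\[
 I(r_2)\leq\left(1+C\,r_2^{-4}\right)\frac{\Psi^2(r_2^2/4)}{\Psi^2(r_1^2/4)}\,I(r_1)\, .
\]
\end{Pro}

By \eqr{e:expand}, this gives the bound on $I$ stated in \cite{CM1}, with $\mu=4\lambda+2n-4$, once $r_1$ and $r_2^2-r_1^2$ are large in terms of $n$, $\lambda$ and $\epsilon$.

\begin{proof}
Take $R^2\geq4n+32\lambda$ so large that $\Psi>0$ and $0\leq t\Psi'\leq2\lambda\Psi$ for $t\geq R^2/4$. Let $B=\Psi(f)$ and $w=|u|^2/B^2$. By Theorem \ref{t:main}(1), $w$ is bounded. Since $(\cL+\lambda)B=-S\,\Psi''$ and $\Psi''/\Psi=O(t^{-2})$, \eqr{e:Q} gives
\[
 \cL_Bw\geq-C_0\,S\,b^{-4}\,w\, ,\qquad C_0=C_0(n,\lambda)\, .
\]
Increase $R$ so that $R^4\geq8C_0$. Set $X(r)=\int_{b>r}S\,b^{-n}\,w$. This is finite, because \eqr{e:mono} for the constant function one shows that $S\,b^{-n}$ is integrable at infinity. By \eqr{e:mono} and \eqr{e:G},
\begin{align*}
 A(r_2)-A(r_1)&\leq4C_0\int_{b>r_1}S\,b^{-n-4}\,w-\left(X(r_1)-X(r_2)\right)\\
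 &\leq4C_0\,r_2^{-4}\,X(r_2)-\frac12\left(X(r_1)-X(r_2)\right) .
\end{align*}
Letting $r_2\to\infty$ gives $X(r_1)\leq2A(r_1)$. Since $X(r_2)\leq X(r_1)$, the same inequality now gives $A(r_2)\leq(1+8C_0\,r_2^{-4})\,A(r_1)$.
\end{proof}

\subsection{Sums of eigentensors}

We first bound solid integrals, using a monotonicity in the width of the Gaussian that is modeled on Huisken's formula, \cite{Hu}; cf.\ \cite{CM3}. Theorem \ref{t:poisson} then takes us from solid integrals to level sets.

\begin{proof}[Proof of Theorem \ref{t:sums}]
Write $u=\sum u_i$, where $\cL u_i=-\lambda_iu_i$ and the $\lambda_i\leq\lambda$ are distinct. As recalled above, $\nabla u_i\in L^2$. So integration by parts shows that $\lambda_i\geq0$ and that the $u_i$ are orthogonal. By Theorem \ref{t:main}(1), each $|u_i|$ is bounded by a polynomial in $f$. Below, $C$ depends only on $n$ and $\lambda$.

Suppose that $w\geq0$ and $\xi$ are smooth and bounded by polynomials in $f$, and that $\cL w\geq\xi$. Then, for $0<s<1$,
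\begin{align} \label{e:test}
 \int\xi\,\e^{-sf}\leq(1-s)\int w\,(a-sf)\,\e^{-sf}\, .
\end{align}
Indeed, $\cL\,\e^{(1-s)f}\leq(1-s)(a-sf)\,\e^{(1-s)f}$ by \eqr{e:div1}. Test $\cL w\geq\xi$ against $\eta_T\,\e^{(1-s)f}$ and integrate by parts twice. The terms with derivatives of $\eta_T$ tend to zero by \eqr{e:cutoff} and Lemma \ref{l:volume}.

\emph{Step 1: the weight $\e^{-f/2}$.} Given $P$ in the span of the $u_i$, let
\[
 w=\sum_{k=0}^\infty(2\lambda)^{-2k}\,|\cL^kP|^2\geq|P|^2\, .
\]
This is a finite combination of the functions $\langle u_i,u_j\rangle$, whose coefficients are convergent geometric series. We have $\int w\,\e^{-f}\leq\frac43\|P\|_{L^2}^2$. By the Cauchy--Schwarz inequality,
\[
 \cL w\geq2\sum_k(2\lambda)^{-2k}\langle\cL^{k+1}P,\cL^kP\rangle\geq-4\lambda\,w\, .
\]
Thus \eqr{e:test} with $s=\frac12$ gives $\int f\,w\,\e^{-f/2}\leq K\int w\,\e^{-f/2}$, where $K=n+16\lambda$. So at least half of $\int w\,\e^{-f/2}$ comes from $\{f\leq2K\}$, and
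\begin{align} \label{e:half}
 \int|P|^2\,\e^{-f/2}\leq2\,\e^K\int w\,\e^{-f}\leq C\,\|P\|_{L^2}^2\, .
\end{align}

\emph{Step 2: solid integrals.} Let $r\geq2$ and $\sigma=r^{-2}$. For $\sigma\leq s\leq\frac12$, set
\[
 P_s=\sum_i\left(\frac{s\,(1-\sigma)}{\sigma\,(1-s)}\right)^{\lambda_i}u_i\, ,\qquad E(s)=s^a\int|P_s|^2\,\e^{-sf}\, .
\]
Then $P_\sigma=u$ and $s(1-s)\,\partial_sP_s=-\cL P_s$. Hence
\[
 s^{1-a}E'(s)=\int|P_s|^2\,(a-sf)\,\e^{-sf}-\frac2{1-s}\int\langle\cL P_s,P_s\rangle\,\e^{-sf}\geq0\, ,
\]
by \eqr{e:test} with $w=|P_s|^2$ and $\xi=2\langle\cL P_s,P_s\rangle$. Using \eqr{e:half} and orthogonality,
\[
 E(\sigma)\leq E(\tfrac12)\leq C\,\sigma^{-2\lambda}\,\|u\|_{L^2}^2\, .
\]
Since $\sigma f\leq\frac14$ on $\{b<r\}$, we get
\begin{align} \label{e:solid}
 \int_{b<r}|u|^2\leq C\,r^{n+4\lambda}\,\|u\|_{L^2}^2\, .
\end{align}

\emph{Step 3: level sets.} Let $r\geq R$ be a regular value, with $R$ large. By \eqr{e:solid}, the co-area formula and Sard's theorem, there is a regular value $r_1\in(r/2,r)$ with $I(r_1)\leq C\,r^{4\lambda}\|u\|_{L^2}^2$. Let $\psi=|u|\,|\cL u|$. The bound \eqr{e:solid} also applies to $\cL u$, and $\|\cL u\|_{L^2}\leq\lambda\|u\|_{L^2}$. Summing over dyadic annuli gives
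\[
 \int_{b>r/2}\psi\,b^{-n-4\lambda-4}\leq C\,r^{-4}\,\|u\|_{L^2}^2\, .
\]
Apply Theorem \ref{t:poisson} with this $\psi$ and with $\lambda+1$ in place of $\lambda$. The model for $\lambda+1$ is comparable to $b^{2\lambda+2}$ on $\{b\geq R/2\}$. Therefore
\[
 I(r)\leq C\,I(r_1)+C\,r^{4\lambda+4}\int_{b>r/2}\psi\,b^{-n-4\lambda-4}\leq C\,r^{4\lambda}\,\|u\|_{L^2}^2\, .\qedhere
\]
\end{proof}

\end{document}
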